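\documentclass[a4paper]{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_{2}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}

\begin{document}

\title{Recovering a link from the multiplexing of its crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Miyazawa, Wada and Yasuhara showed that the multiplexing of crossings,
$D\mapsto D(m_{1},\ldots,m_{n})$, is well defined on welded links.
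We study the converse. If no $m_{i}$ is zero, then the peripheral system of any
welded link is determined by that of its multiplexing. Hence the multiplexing is
a complete invariant of oriented classical links, which was known for knots up to
mirror image. For arbitrary integers $m_{i}$, we decide when two classical links
have the same multiplexing and when the multiplexing is classical.
If all $|m_{i}|\geq 3$, then the group of the multiplexing of a non-trivial
non-split link records exactly the exterior, the numbers $|m_{i}|$ and the
meridians modulo $m_{i}$. The bound $3$ is sharp.
\end{abstract}

\maketitle

%%%%%%%%%% Introduction %%%%%%%%%%
\section{Introduction}
A {\em virtual link diagram} is a link diagram which may have virtual crossings
besides the classical ones. Two such diagrams are {\em welded isotopic} if they
are related by classical and virtual Reidemeister moves and by the move OC, which
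passes a strand over a virtual crossing. The equivalence classes are the
{\em welded links}, and classical links embed into them~\cite{GPV}.
All diagrams and links in this paper are ordered and oriented.

Let $D$ be an $n$-component virtual link diagram and
$\m=(m_{1},\ldots,m_{n})\in\Z^{n}$. H.A.~Miyazawa, K.~Wada and
A.~Yasuhara~\cite{MWY} defined a diagram $D(\m)$ by repeating $m_{j}$ times each
crossing at which the $j$th component is on top. Their main theorem says that the
welded isotopy class of $D(\m)$ depends only on that of $D$. They also obtained a
partial converse: for $m\neq0$, a classical {\em knot} $D$ is determined by $D(m)$
{\em up to mirror image} \cite[Theorem~3.2]{MWY}. The reason is that the group of
$D(m,\ldots,m)$ is the generalized link group $G_{m}(D)$ of
A.J.~Kelly~\cite{Kelly} and M.~Wada~\cite{W}, and for $m\geq2$ this group determines
an unoriented knot up to mirror image by S.~Nelson and W.D.~Neumann~\cite{NN}.
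Such an argument cannot detect chirality, and it does not extend to links
(Example~\ref{ex-Whitehead}).

In this paper, we prove the exact converse for all classical links.
If no $m_{i}$ is zero, then classical diagrams $D$ and $D'$ are equivalent if and
only if $D(\m)$ and $D'(\m)$ are welded isotopic. For general $\m$, the only
additional ambiguity is a crossing change between strands with $m_{i}=0$
(Theorem~\ref{th-classical}). We also compare $D(\m)$ with $D'(\m')$ for different
vectors (Theorem~\ref{th-weights}), and find all cases in which $D(\m)$ is
classical (Corollary~\ref{cor-classical}). These results come from a rigidity
property of all welded links: if no $m_{i}$ is zero, then the peripheral system of
$D(\m)$ determines that of $D$ (Theorem~\ref{th-welded}). We do not settle whether
$D(\m)$ determines a non-classical $D$ up to welded isotopy; see
Remark~\ref{rem-open}.

Finally, we determine what the group of $D(\m)$ alone says about a non-split
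classical link when all $|m_{i}|\geq3$ (Theorem~\ref{th-group}). This extends the
theorem of Nelson and Neumann to links. The extension is false for $G_{2}$, which
does not even determine the exterior (Example~\ref{ex-two}).

%%%%%%%%%% Multiplexing of crossings %%%%%%%%%%
\section{Multiplexing of crossings}
Let $D=D_{1}\cup\cdots\cup D_{n}$ be a virtual link diagram and $\m\in\Z^{n}$.
We call $m_{i}$ the {\em weight} of $D_{i}$, and say that $\m$ is
{\em non-degenerate} if no weight is zero. Consider a classical crossing of sign
$\varepsilon$ whose overpass lies in $D_{j}$. In $D(\m)$ it is replaced by
$|m_{j}|$ consecutive classical crossings of sign
$\varepsilon\operatorname{sgn}m_{j}$ between the same two strands, with the same
strand on top, together with virtual crossings. We write $\sim$ for welded isotopy.

\begin{theorem}[{\cite[Theorem 2.1]{MWY}}]
\label{th-MWY}
If $D\sim D'$, then $D(\m)\sim D'(\m)$ for every $\m\in\Z^{n}$.
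\end{theorem}

The group $G(D)$ is generated by the arcs of $D$, with a relation
$c=b^{-\varepsilon}ab^{\varepsilon}$ whenever an arc $a$ passes under $b$ with sign
$\varepsilon$ and continues as $c$. Choose an arc $\mu_{i}$ of $D_{i}$.
Let $w_{i}$ be the product of the letters $b^{\varepsilon}$ met when going once
around $D_{i}$ from $\mu_{i}$, and put $\lambda_{i}=w_{i}\mu_{i}^{-e_{i}}$, where
$e_{i}$ is the sum of the signs of the self-crossings of $D_{i}$.
The {\em peripheral system} of $D$ is
\[
\cG(D)=\bigl(G(D);(\mu_{1},\lambda_{1}),\ldots,(\mu_{n},\lambda_{n})\bigr).
\]
An {\em isomorphism} of such objects is a group isomorphism which takes each pair
$(\mu_{i},\lambda_{i})$ to a simultaneous conjugate of $(\mu'_{i},\lambda'_{i})$.
Up to isomorphism, $\cG(D)$ is a welded link invariant, and it is the usual
peripheral system when $D$ is classical \cite{GPV,Kim}, \cite[Section~1.2]{AM}.

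\begin{theorem}
\label{th-welded}
Let $D$ and $D'$ be virtual link diagrams, and let $\m$ be non-degenerate.
Then $\cG(D(\m))\cong\cG(D'(\m))$ if and only if $\cG(D)\cong\cG(D')$.
In particular, $D(\m)\sim D'(\m)$ implies $\cG(D)\cong\cG(D')$.
\end{theorem}

For classical links, Theorem~\ref{th-MWY} has the following converse, in which the
weights are arbitrary.

\begin{theorem}
\label{th-classical}
Let $D$ and $D'$ be classical link diagrams and $\m\in\Z^{n}$.
Then $D(\m)\sim D'(\m)$ if and only if $D$ and $D'$ are related by classical
Reidemeister moves and by changes of crossings both of whose strands have
weight~$0$. In particular, for non-degenerate $\m$, the welded link $D(\m)$ is a
complete invariant of the classical link $D$.
\end{theorem}

A local knot in a component of weight $0$ is invisible in $D(\m)$. Hence
non-degeneracy is necessary both in the last assertion and in
Theorem~\ref{th-welded}.

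The weights can be recovered as well. A classical link is the split union of
non-split sublinks, which we call its {\em blocks}.

\begin{theorem}
\label{th-weights}
Let $D$ and $D'$ be classical diagrams of links $L$ and $L'$, and let $\m$ and $\m'$
be non-degenerate. Then $D(\m)\sim D'(\m')$ if and only if $(L',\m')$ is obtained
from $(L,\m)$ by ambient isotopy and the following operations:
\begin{enumerate}
\item[(a)] replacing a block by its mirror image and negating its weights;
\item[(b)] changing the weight of a block which is an unknot.
\end{enumerate}
\end{theorem}

We denote by $L_{+}$, $D_{+}$ and $\m_{+}$ the result of deleting the components of
weight $0$ from $L$, $D$ and $\m$. In \cite[Example~5.1]{MWY}, intersection numbers
are used to show that a certain $D(\m)$ is not classical. The general answer is as
follows.

\begin{corollary}
\label{cor-classical}
Let $D$ be a classical diagram of a link $L$ and $\m\in\Z^{n}$. Then $D(\m)$ is
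welded isotopic to a classical diagram if and only if
\begin{enumerate}
\item on each block of $L_{+}$ other than an unknot, the weights are all $1$ or all
$-1$, and
\item each component of weight $0$ is null-homotopic in $S^{3}\setminus L_{+}$.
\end{enumerate}
\end{corollary}

\begin{remark}
\label{rem-open}
The strongest possible converse of Theorem~\ref{th-MWY} would say that
$D(\m)\sim D'(\m)$ implies $D\sim D'$ for all virtual link diagrams and all
non-degenerate $\m$. We have neither proved nor disproved this.
By Theorem~\ref{th-welded}, a counterexample would consist of two distinct welded
links with isomorphic peripheral systems.
\end{remark}

%%%%%%%%%% Generalized link groups %%%%%%%%%%
\section{Generalized link groups}
A {\em system} $\cG=(G;(\mu_{i},\lambda_{i})_{i=1}^{n})$ is a group with $n$ pairs of
elements such that $\mu_{i}$ has infinite order and
$P_{i}=\langle\mu_{i},\lambda_{i}\rangle$ is the direct product of
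$\langle\mu_{i}\rangle$ and $\langle\lambda_{i}\rangle$. The order of $\lambda_{i}$ may
be finite. Every $\cG(D)$ is a system, because $\mu_{i}$ and $\lambda_{i}$ commute and
have exponent sums $1$ and $0$ in the arcs of $D_{i}$. For $\m\in\Z^{n}$ we put
\begin{equation}
\label{eq-root}
G[\m]=\bigl\langle G,x_{1},\ldots,x_{n}\bigm| x_{i}^{m_{i}}=\mu_{i},\
[x_{i},\lambda_{i}]=1\bigr\rangle,
\qquad
\cG[\m]=\bigl(G[\m];(x_{i},\lambda_{i})_{i}\bigr).
\end{equation}
For classical diagrams and equal weights, the next lemma is Wada's description of
$G_{m}(D)$; see \cite{W,T}.

\begin{lemma}
\label{lem-root}
For every virtual link diagram $D$ and every $\m\in\Z^{n}$, we have
$\cG(D(\m))\cong\cG(D)[\m]$.
\end{lemma}

\begin{proof}
Let $m(a)$ be the weight of an arc $a$ of $D$. After eliminating the short arcs
inside the multiplexed crossings, $G(D(\m))$ has a generator $y_{a}$ for each arc of
$D$ and a relation
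$y_{c}=y_{b}^{-\varepsilon m(b)}y_{a}y_{b}^{\varepsilon m(b)}$ for each classical
crossing of $D$. Hence $a\mapsto y_{a}^{m(a)}$ defines a homomorphism on $G(D)$.
It takes $\lambda_{i}$ to the $i$th longitude of $D(\m)$, and so it extends to
$G(D)[\m]$ by $x_{i}\mapsto y_{\mu_{i}}$.

For an arc $a$ of $D_{i}$, let $w_{a}$ be the part of $w_{i}$ read before reaching $a$.
The $m_{i}$th power of $w_{a}^{-1}x_{i}w_{a}$ is $a$, and $x_{i}$ commutes with $w_{i}$.
Therefore $y_{a}\mapsto w_{a}^{-1}x_{i}w_{a}$ respects the relations, and it gives the
inverse homomorphism.
\end{proof}

Suppose that $\m$ is non-degenerate. Then $\Gamma=G[\m]$ is obtained from $G$ by
amalgamating, for each $i$, the abelian group
$A_{i}=\langle x_{i}\rangle\times\langle\lambda_{i}\rangle$ along its subgroup $P_{i}$
of index $|m_{i}|$. Thus $G$ embeds in $\Gamma$, and $\cG[\m]$ is a system whose
isomorphism class depends only on $\m$ and on the class of $\cG$. We have
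$\cG[\m][\bk]\cong\cG[\m\bk]$, where vectors are multiplied (and divided) entry by
entry.

Let $T$ be the Bass--Serre tree of this amalgam~\cite{Se}. Its vertices are the
{\em chambers} $\gamma G$ and the {\em walls} $\gamma A_{i}$ of {\em type} $i$, and
$\gamma G$ is adjacent to $\gamma A_{i}$ $(\gamma\in\Gamma)$. Let $Q$ be the set of
walls. For $q=\gamma A_{i}\in Q$ and a non-degenerate vector $\bk$, put
\[
x_{q}=\gamma x_{i}\gamma^{-1},\quad
\lambda_{q}=\gamma\lambda_{i}\gamma^{-1},\quad
A_{q}=\langle x_{q},\lambda_{q}\rangle,\quad
A_{q}(\bk)=\langle x_{q}^{k_{i}},\lambda_{q}\rangle .
\]
These depend only on $q$, since $A_{i}$ is abelian. The stabilizer $A_{q}$ of $q$
permutes the $|m_{i}|$ edges at $q$ transitively, and each of them has stabilizer
$A_{q}(\m)$.

\begin{lemma}
\label{lem-conj}
Let $C$ be a subgroup of $G$, and let $\gamma\in\Gamma$ satisfy
$\gamma C\gamma^{-1}\subset G$. Then there is $g\in G$ such that
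$\gamma c\gamma^{-1}=gcg^{-1}$ for all $c\in C$.
\end{lemma}

\begin{proof}
The group $C$ fixes the chambers $v_{0}=G$ and $\gamma^{-1}v_{0}$, and hence the path
$v_{0},q_{1},v_{1},\ldots,q_{r},v_{r}$ between them. Choose $a_{s}\in A_{q_{s}}$ with
$a_{s}v_{s-1}=v_{s}$. Each $a_{s}$ centralizes $C\subset A_{q_{s}}$, and
$g=\gamma a_{r}\cdots a_{1}$ fixes $v_{0}$.
\end{proof}

If the pairs $(x_{i},\lambda_{i})$ are forgotten, then the following information
remains. We denote by $E(L)$ the exterior of $L$ and by $\partial_{i}E(L)$ its $i$th
boundary torus.

\begin{theorem}
\label{th-group}
Let $D$ and $D'$ be classical diagrams of non-split links $L$ and $L'$, neither of
which is the unknot. Suppose that all entries of $\m$ and $\m'$ have absolute value
at least $3$. Then $G(D(\m))\cong G(D'(\m'))$ if and only if there is a homeomorphism
$h\colon E(L)\to E(L')$ such that, whenever $h(\partial_{i}E(L))=\partial_{j}E(L')$,
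we have $|m_{i}|=|m'_{j}|$, and $h_{*}(\mu_{i})$ and $\mu'_{j}$ generate the same
subgroup of $H_{1}(\partial_{j}E(L');\Z/m_{i})$.
The ``if'' part holds for all non-degenerate $\m$ and $\m'$.
\end{theorem}

Since knots are determined by their exteriors~\cite{GL}, this contains the case
$m\geq3$ of the theorem of Nelson and Neumann, for which a different proof is
outlined in \cite[Section~2]{NN}. It is remarked there that $G_{m}$ recovers the
exterior of a non-split link. Example~\ref{ex-two} shows that $m=2$ has to be
excluded from that statement.

%%%%%%%%%% Proof of the welded theorem %%%%%%%%%%
\section{Proof of Theorem~\ref{th-welded}}
We prove a more precise statement, which will also be used in the next section.

\begin{proposition}
\label{prop-root}
Let $\cG$ and $\cG'$ be systems, where $G$ is finitely generated and is the normal
closure of $\mu_{1},\ldots,\mu_{n}$. Let $\m$ and $\m'$ be non-degenerate, and let
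$\Phi\colon\cG[\m]\to\cG'[\m']$ be an isomorphism.
\begin{enumerate}
\item Put $l_{i}=\operatorname{lcm}(|m_{i}|,|m'_{i}|)$. There is a system $\cB$ such
that $\cG\cong\cB[\bl/\m]$ and $\cG'\cong\cB[\bl/\m']$.
\item If $\m=\m'$, then there is an isomorphism $\phi\colon\cG\to\cG'$ with the
following property. If $g\in G$, $g'\in G'$ and $\Phi(g)$ is conjugate to $g'$ in
$G'[\m]$, then $\phi(g)$ is conjugate to $g'$ in $G'$.
\end{enumerate}
\end{proposition}

The subgroup $\Phi(G)$ need not be conjugate to $G'$. We will pass from one to the
other by the folds of J.R.~Stallings~\cite{St} and M.~Bestvina and
M.~Feighn~\cite{BF}.

Identify $G[\m]$ and $G'[\m']$ by $\Phi$, and call this group $\Gamma$. It acts on two
trees $T$ and $T'$. Since $\Phi$ is an isomorphism of systems, we may identify their
sets of walls equivariantly with one set $Q$, so that $(x_{q},\lambda_{q})$ has the
same meaning in both trees.

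A {\em tree over $T'$} is a $\Gamma$-tree $S$ with finitely many orbits of edges,
together with an equivariant surjection $f\colon S\to T'$ taking edges to edges, and
an equivariant section of $f$ over $Q$. We regard $Q$ as a subset of $S$ by this
section, and call only these vertices the walls of $S$. Stabilizers in $S$ are
denoted by $\Gamma_{v}$ and $\Gamma_{e}$. A wall $q$ has stabilizer $A_{q}$, and the
stabilizer of an edge at $q$ lies in $A_{q}(\m')$.

Since $T'$ is bipartite, $\Gamma$ acts on $S$ without inversion. The group $\Gamma$ is
generated by the elements $x_{q}$, which fix vertices, and so $S/\Gamma$ is a
tree~\cite[I.5.4]{Se}. A {\em domain} is a subtree $F\subset S$ which maps
isomorphically onto $S/\Gamma$. Every subtree which injects into $S/\Gamma$ lies in a
domain, and $\Gamma$ is the amalgam of the vertex stabilizers along any
domain~\cite[I.4.5]{Se}. A domain $F$ contains exactly one wall $q_{i}$ of each type.

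Let $\bk$ be a non-degenerate vector such that the stabilizer of every edge at every
wall $q$ of $S$ lies in $A_{q}(\bk)$. In the tree of groups $F$, replace each
$A_{q_{i}}$ by $A_{q_{i}}(\bk)$, and let $H(F,\bk)$ be the resulting amalgam.
Then $\Gamma$ is obtained from $H(F,\bk)$ by amalgamating the groups $A_{q_{i}}$ along
$A_{q_{i}}(\bk)$. In particular, $H(F,\bk)$ is a subgroup of $\Gamma$. With the pairs
$(x_{q_{i}}^{k_{i}},\lambda_{q_{i}})$ it forms a system $\cH(F,\bk)$. In the same way,
if each $k'_{i}$ divides $k_{i}$, then
\begin{equation}
\label{eq-stage}
\cH(F,\bk')\cong\cH(F,\bk)[\bk/\bk'].
\end{equation}

The choice $\bk=\m'$ is always allowed. We write $H(F)=H(F,\m')$ and denote its
vertex groups by $R_{v}$. Thus $R_{v}=A_{v}(\m')$ if $v$ is a wall, and
$R_{v}=\Gamma_{v}$ otherwise. Let $F$ and $F'$ be domains in two trees over $T'$.
An isomorphism $\psi\colon H(F)\to H(F')$ is {\em locally inner} if, for each vertex
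$v$ of $F$, it agrees on $R_{v}$ with an inner automorphism of $\Gamma$, and
$\psi(R_{v})$ is conjugate in $H(F')$ to a subgroup of $R_{v'}$ for some vertex $v'$ of
$F'$. A composition of locally inner isomorphisms is locally inner.

\begin{lemma}
\label{lem-domain}
For any two domains $F$ and $F'$ in the same tree, there is a locally inner
isomorphism $H(F)\to H(F')$.
\end{lemma}

\begin{proof}
Translating $F$ conjugates $H(F)$, so we may assume that $F\cap F'$ is non-empty.
We use induction on the number of edges of $F'$ not in $F$. If $F\neq F'$, take an
edge $e$ of $F$ which is not in $F'$ and has an endpoint $v\in F\cap F'$. The edge of
$F'$ in the orbit of $e$ is $ae$ for some $a\in\Gamma_{v}$. Let $F_{1}\ni v$ and $F_{2}$
be the subtrees obtained from $F$ by removing the interior of $e$. Then
$F''=F_{1}\cup ae\cup aF_{2}$ is a domain containing $F\cap F'$ and $ae$. We have
\[
H(F)=H_{1}*_{\Gamma_{e}}H_{2},\qquad
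H(F'')=H_{1}*_{a\Gamma_{e}a^{-1}}aH_{2}a^{-1},
\]
where $H_{s}$ is generated by the groups $R_{w}$ with $w\in F_{s}$.

If $v$ is not a wall, then $a\in H_{1}$. Hence $H(F)=H(F'')$, and the identity is
locally inner. If $v$ is a wall, then $a$ centralizes $\Gamma_{e}$, because $A_{v}$ is
abelian. Hence the identity on $H_{1}$ and the conjugation by $a$ on $H_{2}$ define a
locally inner isomorphism $H(F)\to H(F'')$.
\end{proof}

The tree $T'$ is a tree over itself. Its standard domain consists of the chamber
$G'$ and the walls $A'_{1},\ldots,A'_{n}$, and the associated group is $G'$.

\begin{lemma}
\label{lem-fold}
For every domain $F$ in a tree $S$ over $T'$, there is a locally inner isomorphism
$H(F)\to G'$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem-domain}, we may change the domain at any time, and we are done if
$f$ is injective. Otherwise there are distinct edges $e_{1}=[v,w_{1}]$ and
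$e_{2}=[v,w_{2}]$ with $f(e_{1})=f(e_{2})$. We fold them, that is, we identify
$\gamma e_{1}$ with $\gamma e_{2}$ for all $\gamma\in\Gamma$. The quotient $\bar S$ is
a tree~\cite{St,BF}, and $f$ and the section make it a tree over $T'$. Let $\bar w$ be
the image of $w_{1}$ and $w_{2}$. Vertex stabilizers change only in the orbit of
$\bar w$. We claim that for a suitable domain $F$, its image $\bar F$ is a domain,
$H(F)=H(\bar F)$, and the identity is locally inner.

\smallskip\noindent
{\bf Case 1.} Suppose that $e_{1}$ and $e_{2}$ lie in different orbits. Since
$S/\Gamma$ is a tree, we can choose $F\supset e_{1}\cup e_{2}$. Then $\bar F$ is a
domain and $\Gamma_{\bar w}=\langle\Gamma_{w_{1}},\Gamma_{w_{2}}\rangle$. This proves
the claim if neither $w_{1}$ nor $w_{2}$ is a wall. They cannot both be walls, as they
have the same image in $T'$. If $w_{1}$, say, is a wall, then $\Gamma_{w_{2}}$ fixes
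$f(w_{1})$, hence $w_{1}$, and hence $e_{1}$. Thus
$R_{w_{2}}\subset R_{w_{1}}=R_{\bar w}$, and the claim holds again.

\smallskip\noindent
{\bf Case 2.} Suppose that $e_{2}=ae_{1}$ with $a\in\Gamma$. Then $a$ fixes $v$ and
the edge $f(e_{1})$, so $a\in R_{v}$. The vertex $w_{1}$ is not a wall, since $a$ fixes
$f(w_{1})$ but not $w_{1}$. Choose $F\supset e_{1}$. Then $\bar F$ is a domain and
$R_{\bar w}=\langle R_{w_{1}},a\rangle$, which proves the claim.

\smallskip
It remains to see that folding cannot continue forever. Case~1 reduces the number of
orbits of edges. Case~2 preserves this number and strictly enlarges the edge
stabilizers in one orbit. The stabilizer of an edge always lies in that of its image
in $T'$, which is finitely generated abelian and so has no infinite ascending chain
of subgroups. Hence $f$ becomes injective after finitely many folds.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-root}]
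We construct a tree over $T'$ from $T$. Let $c_{0}$ be the chamber $G$ of $T$. Choose
a finite subtree $K\subset T'$ which contains the walls $A_{1},\ldots,A_{n}$ and an
edge from each $\Gamma$-orbit, and which meets $gK$ for each $g$ in a finite
generating set of $G$. Then $Y=GK$ is a $G$-invariant subtree of $T'$.
For a chamber $c=\gamma c_{0}$ of $T$, the subtree $Y_{c}=\gamma Y$ contains all walls
adjacent to $c$ in $T$.

Take the disjoint union of the trees $\{c\}\times Y_{c}$. For each $q\in Q$, identify
the points $(c,q)$, where $c$ runs over the chambers adjacent to $q$ in $T$, and call
the resulting vertex the wall $q$. The quotient $S$ is a tree because $T$ is a tree,
and the projection to the second factor makes it a tree over $T'$. The stabilizer of
an edge at a wall $q$ fixes an edge at $q$ in each of $T$ and $T'$. It therefore lies
in $A_{q}(\m)\cap A_{q}(\m')=A_{q}(\bl)$.

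Identify $Y$ with $\{c_{0}\}\times Y\subset S$. The walls of a given type adjacent to
$c_{0}$ form one $G$-orbit, so $Y/G=S/\Gamma$. Choose a domain $F\subset Y$. The
stabilizer in $G$ of a vertex $v$ of $F$ is $A_{v}(\m)$ if $v$ is a wall of $S$, and
$\Gamma_{v}$ otherwise. These stabilizers generate $G$. Hence $H(F,\m)=G$, and the
identity is an isomorphism $\cG\to\cH(F,\m)$.

Lemma~\ref{lem-fold} gives a locally inner isomorphism $\phi\colon H(F,\m')\to G'$.
The image of the pair $(x_{q_{i}}^{m'_{i}},\lambda_{q_{i}})$ is conjugate to
$(\mu'_{i},\lambda'_{i})$ in $\Gamma$, and so in $G'$ by Lemma~\ref{lem-conj}.
Thus $\phi$ is an isomorphism $\cH(F,\m')\to\cG'$. Now (1) follows from
\eqref{eq-stage} with $\cB=\cH(F,\bl)$.

Suppose that $\m=\m'$, and that $g\in G$ is conjugate in $\Gamma$ to $g'\in G'$.
Then $g$ fixes a vertex of $T'$, and hence the nearest vertex of the $G$-invariant
subtree $Y$. So $g$ is conjugate in $G$ into some $R_{v}$ with $v\in F$. As $\phi$ is
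locally inner, $\phi(g)$ is conjugate in $\Gamma$ to $g$, and hence to $g'$.
Lemma~\ref{lem-conj} gives (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-welded}]
The ``if'' part follows from Lemma~\ref{lem-root}. The ``only if'' part follows from
Lemma~\ref{lem-root} and Proposition~\ref{prop-root}(2).
\end{proof}

%%%%%%%%%% Proofs of the classical theorems %%%%%%%%%%
\section{Proofs of Theorems~\ref{th-classical} and~\ref{th-weights}}
We recall some standard facts about a classical link $L$. Its group is torsion-free,
and it is the free product of the groups of the blocks, which are freely
indecomposable. We have $\lambda_{i}=1$ if and only if the $i$th component is a block
and is an unknot. The exterior of any other block is an aspherical Haken manifold
with incompressible boundary. For such manifolds, a homotopy equivalence which is a
homeomorphism on the boundary can be deformed to a homeomorphism through maps of
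pairs. This gives the following form of F.~Waldhausen's theorem.

\begin{theorem}[{\cite[Theorem 6.1 and Corollary 6.5]{Wal}}]
\label{th-Wal}
Let $L$ and $L'$ be non-split links other than the unknot, and let
$\phi\colon G\to G'$ be an isomorphism of their groups. Suppose that
$g_{i}\phi(P_{i})g_{i}^{-1}=P'_{\sigma(i)}$ for a bijection $\sigma$ and elements
$g_{i}\in G'$. Then there is a homeomorphism $E(L)\to E(L')$ which induces $\phi$ up
to conjugation, takes $\partial_{i}E(L)$ to $\partial_{\sigma(i)}E(L')$, and induces
there the map $p\mapsto g_{i}\phi(p)g_{i}^{-1}$.
\end{theorem}

We need the consequence for split links as well.

\begin{lemma}
\label{lem-realize}
Every isomorphism $\phi$ between the peripheral systems of classical links $L$ and
$L'$ is induced, up to conjugation, by an ambient isotopy taking $L$ to $L'$.
\end{lemma}

\begin{proof}
This is clear for the unknot. For other non-split links, the homeomorphism of
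Theorem~\ref{th-Wal} preserves oriented meridians and longitudes. It therefore
extends to an orientation-preserving homeomorphism of $S^{3}$, which is isotopic to
the identity.

In general, $\phi$ takes the group of each block of $L$ into a conjugate of the group
of a block of $L'$. For an unknot this holds because $\phi$ preserves meridians, and
for other blocks by the Kurosh subgroup theorem. Applying this also to $\phi^{-1}$,
we see that the blocks correspond and that $\phi$ induces isomorphisms of their
peripheral systems. Realize these inside disjoint balls containing the blocks.
We are then reduced to the case where $L=L'$ and $\phi$ restricts to a conjugation on
each free factor. By \cite{FR} (see also \cite{MM}), such an automorphism is, up to an
inner one, a product of automorphisms which conjugate one factor by an element of
another and fix the remaining factors. Each of these is induced by moving the ball
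containing one block around a loop in the complement of the other blocks.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-classical}]
A crossing between strands of weight $0$ becomes virtual in $D(\m)$, whichever strand
is on top. So the ``if'' part follows from Theorem~\ref{th-MWY}.

Let $L$ and $L'$ be the links represented by $D$ and $D'$, and suppose that
$D(\m)\sim D'(\m)$. Then $\cG(D)[\m]\cong\cG(D')[\m]$ by Lemma~\ref{lem-root}.
Kill $x_{j}$ for all $j$ with $m_{j}=0$. The quotient of $G(D)[\m]$ is
$G(D_{+})[\m_{+}]$. For $m_{j}=0$, the image of $\lambda_{j}$ is an element
$\ell_{j}\in G(D_{+})$ which represents the free homotopy class of the $j$th component
in $S^{3}\setminus L_{+}$. We thus get an isomorphism
$\cG(D_{+})[\m_{+}]\to\cG(D'_{+})[\m_{+}]$ taking each $\ell_{j}$ to a conjugate of
$\ell'_{j}$.

By Proposition~\ref{prop-root}(2), there is an isomorphism $\cG(D_{+})\to\cG(D'_{+})$
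with the same property. By Lemma~\ref{lem-realize}, after an ambient isotopy we have
$L_{+}=L'_{+}$, and corresponding components of weight $0$ are freely homotopic in
$S^{3}\setminus L_{+}$. (If $L_{+}$ is empty, this holds trivially.) A generic homotopy
of these components consists of isotopies and crossing changes among them.
\end{proof}

For a system $\cG$, let $\tau_{i}\in H_{2}(G;\Z)$ be the Pontryagin product of $\mu_{i}$
and $\lambda_{i}$, that is, the image of the fundamental class under the homomorphism
$\Z^{2}\to G$ given by this pair; compare \cite{KL}. Isomorphisms of systems preserve
these classes. For a classical link they are represented by the oriented boundary
tori, and so
\begin{equation}
\label{eq-sum}
\tau_{1}+\cdots+\tau_{n}=0.
\end{equation}

\begin{lemma}
\label{lem-primitive}
Let $\cG$ be isomorphic to the peripheral system of a classical link. Suppose that
$G=N*_{C}P_{i}$, where $C$ is a proper subgroup of $P_{i}$ and $N$ contains $P_{j}$ for
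all $j\neq i$. Then $\lambda_{i}=1$.
\end{lemma}

\begin{proof}
Otherwise $P_{i}\cong\Z^{2}$. By \eqref{eq-sum} and the Mayer--Vietoris sequence
\[
H_{2}(C)\longrightarrow H_{2}(N)\oplus H_{2}(P_{i})\longrightarrow H_{2}(G),
\]
the generator of $H_{2}(P_{i})$ comes from $H_{2}(C)$. This is impossible for a proper
subgroup of $\Z^{2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-weights}]
By Theorem~\ref{th-MWY}, we may use diagrams in which the blocks are disjoint and each
unknotted block has no crossings. Then (b) does not change $D(\m)$. Reflecting the
diagram of a block in a line of the plane gives its mirror image. This negates the
signs of its crossings and leaves the rest of the Gauss diagram unchanged. Hence (a)
does not change the welded link $D(\m)$ either.

Conversely, suppose that $D(\m)\sim D'(\m')$. By Lemma~\ref{lem-root}, $\lambda_{i}=1$
if and only if $\lambda'_{i}=1$. Using (b), we may assume that $m_{i}=m'_{i}=1$ for
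these indices. Proposition~\ref{prop-root}(1) gives $\cG(D)\cong\cB[\bl/\m]$ and
$\cG(D')\cong\cB[\bl/\m']$. Applying Lemma~\ref{lem-primitive} to these two amalgams,
we get $l_{i}=|m_{i}|=|m'_{i}|$ for the other indices too. Put
$\varepsilon_{i}=m_{i}/m'_{i}=\pm1$. Then
\[
\cG(D')\cong\cG(D)[\varepsilon_{1},\ldots,\varepsilon_{n}]
=\bigl(G(D);(\mu_{i}^{\varepsilon_{i}},\lambda_{i})_{i}\bigr).
\]
Equation \eqref{eq-sum} for $L'$ now says that $\sum\varepsilon_{i}\tau_{i}=0$ in
$H_{2}(G(D))$. Project this relation to the group of a block with at least two
components. Its exterior $E$ is aspherical, and the kernel of
$H_{2}(\partial E)\to H_{2}(E)$ is generated by the sum of the boundary tori.
Hence $\varepsilon_{i}$ is constant on each block. Apply (a) to the blocks on which it
is $-1$. The new weights are $\m'$, and by Lemma~\ref{lem-root} the new link has
peripheral system isomorphic to $\cG(D')$. By Lemma~\ref{lem-realize}, it is isotopic
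to $L'$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-classical}]
If (2) holds, then by Theorem~\ref{th-classical} we may assume that the components of
weight $0$ have no crossings. If (1) holds as well, then (a) and (b) make all other
weights equal to $1$. Hence $D(\m)$ is welded isotopic to a classical diagram.

Conversely, suppose that $D(\m)\sim D'$ with $D'$ classical. Delete the components
with $m_{j}=0$ from both sides. Since $D'=D'(1,\ldots,1)$, Theorem~\ref{th-weights}
gives (1). If $m_{j}=0$, then \eqref{eq-root} shows that
\[
G(D)[\m]=N*_{\langle\lambda_{j}\rangle}
\bigl(\langle x_{j}\rangle\times\langle\lambda_{j}\rangle\bigr),
\]
where $N$ contains all the other pairs. By Lemma~\ref{lem-primitive}, $\lambda_{j}=1$
in this group. Hence its image $\ell_{j}\in G(D_{+})\subset G(D_{+})[\m_{+}]$ is
trivial, which is (2).
\end{proof}

%%%%%%%%%% Proof of the group theorem %%%%%%%%%%
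\section{Proof of Theorem~\ref{th-group}}
The idea is that a wall along which at least three chambers meet can be recognized
from the group. J.-F.~Lafont~\cite{La} used this principle for hyperbolic manifolds
glued along totally geodesic boundaries, working on the boundary at infinity.
Here we use cohomology.

\begin{lemma}
\label{lem-cohomology}
Let $G$ be the group of a non-split link $L$ other than the unknot, and let
$\Gamma=G[\m]$, where all $|m_{i}|\geq3$. Put $M=H^{3}(\Gamma;\F\Gamma)$.
\begin{enumerate}
\item The subgroup $G$ fixes a non-zero element of the $\Gamma$-module $M$.
\item Every finitely generated subgroup of $\Gamma$ which fixes a non-zero element of
$M$ fixes a vertex of $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Attach to each $\partial_{i}E(L)$ the mapping cylinder of the covering of tori
corresponding to $P_{i}\subset A_{i}$. The result is a finite aspherical complex $X$
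with fundamental group $\Gamma$, so $M=H^{3}_{c}(\widetilde X;\F)$
\cite[VIII.7.5]{Br}. The preimage $W\subset\widetilde X$ of the target tori consists
of one plane for each wall. Its complement consists of one connected open
$3$-manifold for each chamber. The exact sequence
\[
H^{2}_{c}(W;\F)\xrightarrow{\ \delta\ }H^{3}_{c}(\widetilde X\setminus W;\F)
\longrightarrow M\longrightarrow0
\]
describes $M$ as the space of finite sets of chambers modulo the sets $\delta U$.
Here $U$ is a finite set of walls, and $\delta U$ consists of the chambers adjacent to
an odd number of walls in $U$.

We observe that {\em if $q\in U$, then $\delta U$ meets every component $B$ of
$T\setminus\{q\}$.} Indeed, take $r\in U\cap(B\cup\{q\})$ as far from $q$ as possible.
Some chamber in $B$ is adjacent to $r$ and farther from $q$ than $r$. It is adjacent
to no other wall of $U$, and so it belongs to $\delta U$.

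In particular, $\delta U$ is never a single chamber. This proves (1).

Suppose that $\gamma\in\Gamma$ fixes no vertex of $T$, but fixes the class of a finite
set $s$ of chambers. For large $k$, there is a wall $q$ on the axis of $\gamma$ such
that $s$ lies in one component $B$ of $T\setminus\{q\}$ and $\gamma^{k}s$ lies in
another. Write $s+\gamma^{k}s=\delta U$. Since there is a third component, the
observation shows that $q\notin U$. Hence $s=\delta(U\cap B)$, and the class of $s$ is
zero. Thus every element of a subgroup as in (2) fixes a vertex. Being finitely
generated, the subgroup fixes a vertex~\cite[I.6.5]{Se}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-group}]
The condition on meridians says that $h_{*}\colon P_{i}\to P'_{j}$ takes
$\langle\mu_{i},\lambda_{i}^{m_{i}}\rangle$ onto
$\langle\mu'_{j},(\lambda'_{j})^{m_{i}}\rangle$. These are the groups of $m_{i}$th powers
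in $A_{i}$ and $A'_{j}$. Since $A_{i}$ and $A'_{j}$ are free abelian, the condition holds
exactly when $h_{*}$ extends to an isomorphism $A_{i}\to A'_{j}$. By
Lemma~\ref{lem-root}, this proves the ``if'' part for all non-degenerate weights.

Conversely, identify $G[\m]$ and $G'[\m']$ with one group $\Gamma$, where $G=G(D)$ and
$G'=G(D')$. By Lemma~\ref{lem-cohomology}, $G'$ fixes a vertex of $T$ and $G$ fixes a
vertex of $T'$. A non-abelian subgroup fixes no wall, and hence at most one vertex.
So if one of $G$ and $G'$ is non-abelian, then both are, each lies in a conjugate of
the other, and these inclusions are equalities. If both are abelian, then $L$ and $L'$
are Hopf links, and both $G$ and $G'$ are the center of $\Gamma$. In either case we may
assume that $G=G'$.

The stabilizer of a wall of $T'$ has a subgroup of finite index in a conjugate of $G$,
so it fixes a vertex of $T$. It fixes no chamber of $T'$, and hence none of $T$.
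Therefore it fixes a unique wall of $T$. By symmetry, we obtain an equivariant
bijection between the walls of $T$ and of $T'$. In both trees, the stabilizer of an
edge at a wall $q$ consists of the elements of $A_{q}$ which are conjugate into $G$.
Thus there are a bijection $\sigma$ and elements $\gamma_{i}\in\Gamma$ with
\[
\gamma_{i}A_{i}\gamma_{i}^{-1}=A'_{\sigma(i)},\qquad
\gamma_{i}P_{i}\gamma_{i}^{-1}=P'_{\sigma(i)}.
\]
Comparing indices gives $|m_{i}|=|m'_{\sigma(i)}|$. By Lemma~\ref{lem-conj}, the
conjugation by $\gamma_{i}$ agrees on $P_{i}$ with the conjugation by some $g_{i}\in G$.
Apply Theorem~\ref{th-Wal} to the identity of $G$ and the elements $g_{i}$. The
resulting homeomorphism induces maps $P_{i}\to P'_{\sigma(i)}$ which extend to
isomorphisms $A_{i}\to A'_{\sigma(i)}$, as required.
\end{proof}

%%%%%%%%%% Examples %%%%%%%%%%
\section{Examples}
The first example shows that Theorem~\ref{th-classical} cannot be deduced from the
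group of $D(\m)$, even up to mirror image and orientation.

\begin{example}
\label{ex-Whitehead}
Let $D$ be a diagram of the Whitehead link $L$, and let $\m=(m_{1},m_{2})$ be
non-degenerate. Perform $m_{1}$ full twists along a disk bounded by the first
component, and let $D'$ be a diagram of the resulting link $L'$. The second component
of $L'$ is a non-trivial twist knot, so $D(\m)\not\sim D'(\m)$ by
Theorem~\ref{th-classical}. On the other hand, the twisting homeomorphism
$E(L)\to E(L')$ takes $\mu_{1}$ to $\mu'_{1}(\lambda'_{1})^{\pm m_{1}}$ and $\mu_{2}$ to
$\mu'_{2}$. Hence $G(D(\m))\cong G(D'(\m))$ by Theorem~\ref{th-group}.
\end{example}

C.~Tuffley~\cite{T} showed that $G_{2}$ distinguishes the granny knot from the square
knot. It ceases to do so when a meridian is added to each of them. Consequently the
bound $3$ in Theorem~\ref{th-group} cannot be lowered.

\begin{example}
\label{ex-two}
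Let $K_{s}$ $(s=1,2)$ be knots with peripheral systems $(N_{s};(\mu,\ell_{s}))$, and let
$D$ be a diagram of the union of $K_{1}\mathbin{\#}K_{2}$ and a meridian circle. Then
\[
G(D)=\bigl\langle N_{1}*_{\langle\mu\rangle}N_{2},\,u\bigm|[\mu,u]=1\bigr\rangle,
\]
with pairs $(\mu,\ell_{1}\ell_{2}u)$ and $(u,\mu)$. Put
$N=\langle N_{1}*_{\langle\mu\rangle}N_{2},\,y\mid[\mu,y]=1\rangle$.
By Lemma~\ref{lem-root},
\[
G(D(m,2))=\bigl\langle N,x\bigm| x^{m}=\mu,\ [x,\ell_{1}\ell_{2}y^{2}]=1\bigr\rangle .
\]
Define $D'$ in the same way, with $K_{2}$ replaced by its reversed mirror image.
This replaces $\ell_{2}$ by $\ell_{2}^{-1}$.

Let $\alpha$ be the automorphism of $N$ which fixes $N_{1}$ and $y$ and conjugates
$N_{2}$ by $y$. Let $\beta$ be the automorphism which fixes $N_{1}$ and $N_{2}$ and takes
$y$ to $\ell_{2}y$. Then $\beta\alpha$ fixes $\mu$, and
\[
\beta\alpha(\ell_{1}\ell_{2}^{-1}y^{2})=\beta(\ell_{1}y\ell_{2}^{-1}y)
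=\ell_{1}\ell_{2}y^{2}.
\]
Therefore $G(D'(m,2))\cong G(D(m,2))$ for every $m$. In particular,
$G_{2}(D')\cong G_{2}(D)$.

Now let $K_{1}$ and $K_{2}$ be right-handed trefoils. The JSJ decomposition of either
exterior consists of two trefoil exteriors and the product of a circle with a
four-holed sphere. The two trefoil pieces have the same handedness for $D$ and
opposite handedness for $D'$. Since the trefoil exterior has no orientation-reversing
self-homeomorphism, the two link exteriors are not homeomorphic.
\end{example}

%%%%%%%%%% References %%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{AM}
B. Audoux and J.-B. Meilhan,
{\em Characterization of the reduced peripheral system of links},
J. Inst. Math. Jussieu {\bf 23} (2024), 2441--2459; arXiv:1904.04763.

\bibitem{BF}
M. Bestvina and M. Feighn,
{\em Bounding the complexity of simplicial group actions on trees},
Invent. Math. {\bf 103} (1991), 449--469.

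\bibitem{Br}
K.S. Brown,
{\em Cohomology of groups}, Graduate Texts in Math. 87, Springer, 1982.

\bibitem{FR}
D.I. Fouxe-Rabinovitch,
{\em \"Uber die Automorphismengruppen der freien Produkte I, II},
Mat. Sbornik {\bf 8} (1940), 265--276; {\bf 9} (1941), 183--220.

\bibitem{GL}
C.McA. Gordon and J. Luecke,
{\em Knots are determined by their complements},
J. Amer. Math. Soc. {\bf 2} (1989), 371--415.

\bibitem{GPV}
M. Goussarov, M. Polyak and O. Viro,
{\em Finite-type invariants of classical and virtual knots},
Topology {\bf 39} (2000), 1045--1068.

\bibitem{Kelly}
A.J. Kelly,
{\em Groups from link diagrams}, Ph.D. thesis, University of Warwick, 1991.

\bibitem{Kim}
S.-G. Kim,
{\em Virtual knot groups and their peripheral structure},
J. Knot Theory Ramifications {\bf 9} (2000), 797--812.

\bibitem{KL}
V. Kurlin and D. Lines,
{\em Peripherally specified homomorphs of link groups},
J. Knot Theory Ramifications {\bf 16} (2007), 719--740.

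\bibitem{La}
J.-F. Lafont,
{\em Rigidity results for certain $3$-dimensional singular spaces and their
fundamental groups}, Geom. Dedicata {\bf 109} (2004), 197--219; arXiv:math/0409586.

\bibitem{MM}
D. McCullough and A. Miller,
{\em Symmetric automorphisms of free products},
Mem. Amer. Math. Soc. {\bf 122} (1996), no.~582.

\bibitem{MWY}
H.A. Miyazawa, K. Wada and A. Yasuhara,
{\em Link invariants derived from multiplexing of crossings},
Algebr. Geom. Topol. {\bf 18} (2018), 2497--2507; arXiv:1708.06234.

\bibitem{NN}
S. Nelson and W.D. Neumann,
{\em The $2$-generalized knot group determines the knot},
Commun. Contemp. Math. {\bf 10} (2008), suppl.~1, 843--847; arXiv:0804.0807.

\bibitem{Se}
J.-P. Serre,
{\em Trees}, Springer, 1980.

\bibitem{St}
J.R. Stallings,
{\em Foldings of $G$-trees},
Arboreal group theory, Math. Sci. Res. Inst. Publ. 19, Springer, 1991, 355--368.

\bibitem{T}
C. Tuffley,
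{\em Generalized knot groups distinguish the square and granny knots}
(with an appendix by D. Savitt),
J. Knot Theory Ramifications {\bf 18} (2009), 1129--1157; arXiv:0706.1807.

\bibitem{W}
M. Wada,
{\em Group invariants of links}, Topology {\bf 31} (1992), 399--406.

\bibitem{Wal}
F. Waldhausen,
{\em On irreducible $3$-manifolds which are sufficiently large},
Ann. of Math. (2) {\bf 87} (1968), 56--88.

\end{thebibliography}

\end{document}
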